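# Using trapped surfaces to sharpen the area bound on gravitational wave emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawking's area theorem limits the energy that colliding black holes can radiate, but the limit weakens as the collision becomes faster. If one black hole moves at the speed of light, the theorem allows all of its energy to escape as gravitational waves. We show that much of this energy must be absorbed. Let a lightlike projectile of any energy hit a Schwarzschild black hole head-on, and let $\sqrt s$ and $P$ be the total energy and the momentum of either body in the center-of-mass frame. Under the usual cosmic censorship assumptions, the final mass obeys $M_f^2>s-2P^2$. The efficiency of emission is therefore below 29.3% at every energy, while the area theorem allows it to approach 100%. The bound reduces to the first law of black hole mechanics for light projectiles and to Penrose's bound for very energetic ones.

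## I. Introduction

Few statements about strong gravitational fields can be made without solving Einstein's equations. One of them is that the total area of black holes never decreases [1], a prediction now tested with gravitational waves [2]. Evangelista and Aguiar Alves [3] recently revisited Hawking's use of this law as a maximum work problem. They bound the efficiency of a head-on merger of two Kerr black holes by imagining that no area is produced.

Real collisions do produce area, and any lower bound on this production improves the efficiency bound. Penrose found one when *both* black holes move at the speed of light. A trapped surface is then present before the collision, and it limits the efficiency to 29.3% [4,5]. His construction has been extended to other dimensions, to grazing collisions and to finite beams [5–7], always with two lightlike bodies. The bounds of Hawking and Penrose remain the standard ones for head-on collisions [8].

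In this note only one body is lightlike. The other is a Schwarzschild black hole of finite mass. This problem has been studied in perturbation theory [9,10], but we know of no earlier nonlinear bound for it other than the area theorem. We derive one in closed form, valid at all energies and strictly stronger than the area theorem at each of them. We do not treat a spinning target, and the bound of Ref. [3] for black holes released from rest is unchanged.

The use of a trapped surface ahead of the collision is Penrose's idea. What is new is the surface for a target of finite mass and the estimate of its area. We set $G=c=1$.

## II. What Is a Black Hole at the Speed of Light?

If a black hole is boosted while its energy $E$ is held fixed, its rest mass and area tend to zero. Its field flattens into the Aichelburg–Sexl shock wave [11], which is also the field of a thin pulse of light. No signal precedes the shock. A target of mass $M$ is therefore described, until the shock arrives, by the exact Schwarzschild metric

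$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2),\qquad f=1-\frac{2M}{r}. \tag{1}
$$

The projectile comes in along the ray $v=0$, $\vartheta=0$. Its front $\mathcal N$ is the null hypersurface generated by the light rays that leave infinity as a plane wave together with it. We label these rays by their impact parameter $b$ and normalize their tangent $\ell$ by $\ell\cdot\partial_v=-1$.

To give the point source a precise meaning, we spread $E$ uniformly over the rays with $b\le\varepsilon$, as a pulse of null dust (compare Ref. [6]). The Aichelburg–Sexl wave is the limit $\varepsilon\to0$.

We need one standard fact about such pulses [12]. Take a spacelike surface lying on $\mathcal N$, with outgoing null normal $L$ normalized by $L\cdot\ell=-1$. Its expansion $\Theta$ jumps across the front according to

$$
\Theta_{\rm after}=\Theta-8\pi\mu, \tag{2}
$$

where $\mu$ is the energy per unit area of the pulse. In particular, there is no jump outside the pulse.

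In the center-of-mass frame, the total energy $\sqrt s$ and the momentum $P$ of either body are given by

$$
s=M^2+2ME,\qquad P=\frac{ME}{\sqrt s}<\frac{\sqrt s}{2}. \tag{3}
$$

Following Ref. [3], we define the efficiency as the emitted fraction of the total energy. If the final black hole has mass $M_f$, then

$$
\eta=\frac{E_{\rm GW}}{\sqrt s}\le1-\frac{M_f}{\sqrt s}. \tag{4}
$$

## III. The Area Theorem and Trapped Surfaces

The projectile brings no area. The reversible limit used in Ref. [3] thus gives $M_f\ge M$, or

$$
\eta\le1-\sqrt{1-\frac{2P}{\sqrt s}}. \tag{5}
$$

This tends to 100% as $E/M\to\infty$.

To do better, we must locate the event horizon shortly before the collision. A closed surface is *outer trapped* if $\Theta\le0$ everywhere on it. We will find such a surface on a slice $\Sigma$ ahead of the front, and we make three assumptions.

1. The black hole region meets $\Sigma$ in a bounded set. It contains every outer trapped surface that encloses the target.
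2. The area theorem holds, so the section of the event horizon by $\Sigma$ has area at most the final area $A_f$.
3. Energy and momentum are conserved, and the system settles down to a Kerr black hole. Hence $M_f^2\ge A_f/16\pi$.

These express cosmic censorship in its usual form [1,13]. They are also the assumptions behind Penrose's bound.

A horizon that encloses a trapped surface need not have a larger area than that surface [7]. We will prove that it does in our case. The Gibbons–Penrose inequality for null shells [12,14] does not help here, since it bounds the area from above.

## IV. Colliding Black Holes

In this section we choose units with $2M=1$ and write

$$
\sigma=\sin^2\frac\vartheta2,\qquad \tau=1-\sigma,\qquad \rho=r\sin\vartheta .
$$

The projectile arrives at $\sigma=0$, and the back of the target is at $\sigma=1$.

### A. A slice ahead of the front

Let $u=v-2r\sigma$. This is the null coordinate $t+z$ of the flat metric in the Kerr–Schild form of Eq. (1). Its gradient has squared norm $-4\sigma^2/r\le0$, so $u$ never decreases along future-directed causal curves.

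The rays of $\mathcal N$ near the axis obey

$$
\vartheta=\frac br\int_0^1\Big[1-\frac{b^2}{r^2}\Big(\xi^2-\frac{\xi^3}{r}\Big)\Big]^{-1/2}d\xi,\qquad \frac{\partial v}{\partial\vartheta}\Big|_r=b .
$$

On $\mathcal N$, the ratio $v/r$ is therefore analytic in $(\sigma,1/r)$ for small $\sigma$ and $r\ge1$. It equals $2\sigma+O(\sigma^2)$, and it equals $2\sigma$ exactly when $1/r=0$. Near the axis, $\mathcal N$ is thus given by

$$
u=U(r,\sigma)=\sigma^2\times(\text{analytic function of }\sigma\text{ and }1/r). \tag{6}
$$

Every ray of the front starts with $u=0$ at infinity, so $u\ge0$ on $\mathcal N$. The achronal slice $\Sigma=\{u=0\}$ consequently lies in the Schwarzschild region and touches the front along the axial ray. Its induced metric is

$$
d\rho^2+\rho^2d\varphi^2+\frac{dv^2}{r}. \tag{7}
$$

### B. Surfaces with vanishing expansion

An axisymmetric surface is a curve in $(v,r,\vartheta)$, which we orient from front to back. Write its outgoing null normal as

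$$
L=\partial_v+\tfrac12(f-\zeta^2)\,\partial_r+\frac\zeta r\,\partial_\vartheta .
$$

Orthogonality to the curve gives $dr=\frac12(f+\zeta^2)\,dv-r\zeta\,d\vartheta$, and the length element is then $dl=r\,d\vartheta-\zeta\,dv$. Adding the meridional and azimuthal contributions to the expansion, we find

$$
\Theta=\frac{d\zeta+\frac12(f+\zeta^2)\,d\vartheta-\zeta\,dv/2r^2}{dl}+\frac{\frac12(f-\zeta^2)+\zeta\cot\vartheta}{r}. \tag{8}
$$

We trade $\zeta$ for a variable $p$ through $\zeta=(1-1/p)\cot(\vartheta/2)$, and abbreviate

$$
x=p-1,\qquad y=r-1,\qquad k=r-p,\qquad q=\frac{\sigma p}{r},\qquad \nu=1-\frac\tau p .
$$

After multiplication by $\frac12\sin\vartheta\,dl$, the equation $\Theta=0$ reads

$$
d\nu=\frac{d\sigma}{r}+\frac{\tau\nu x}{2r\sigma p^2}\,dv .
$$

Let a dot denote $2r\sigma\,d/dv$, and set $D=\dot\sigma/\sigma$. Vanishing expansion and orthogonality become

$$
\dot p=\nu x-\frac{qDk}{\tau},\qquad \frac{\dot r}{r}=\sigma f+\frac{\tau x^2}{p^2}-\frac{xD}{p}. \tag{9}
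$$

These equations hold on any slice. On $\Sigma$ the dot is $d/d\ln v$, and $v=2r\sigma$ gives

$$
\frac{\dot r}{r}=1-D,\qquad D=\tau\Big(2-\frac1p\Big)+q=1+\frac{\tau x}{p}-\frac{\sigma k}{r}. \tag{10}
$$

The area element is $2\pi\rho\,dl$. On $\Sigma$, the accumulated area $4\pi a$ thus grows at the rate

$$
\dot a=r^2\sigma\Big(\frac\tau p+q\Big). \tag{11}
$$

The undisturbed horizon is the solution $r=p=1$, with total $a=1$.

Three more combinations will be useful:

$$
j=rx,\qquad \beta=\frac{\sigma k}{r\tau},\qquad \Gamma=\tau x-2\sigma k=(1+\sigma)x-2\sigma y .
$$

Equations (9) and (10) imply

$$
\dot j=\sigma\big[(1-\beta)p^2-r\big], \tag{12}
$$

$$
\dot k=k\Big(\sigma+\frac{qD}{\tau}\Big)-x\Big(\nu+\frac{\tau r}{p}\Big), \tag{13}
$$

$$
\dot\Gamma=\Gamma\Big(1+\frac{qD}{\tau}\Big)-\frac{\tau(1-q)x}{p}-\frac{\sigma k(1+\sigma+q)}{r}. \tag{14}
$$

### C. A family of solutions

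We integrate starting from the back of the target. With $\tau$ as the independent variable, the system is

$$
\frac{dr}{d\tau}=\frac{r(D-1)}{\sigma D},\qquad \tau\frac{dp}{d\tau}=\frac{pk}{r}-\frac{\tau\nu x}{\sigma D}.
$$

At $\tau=0$ and $r=p$, it has a regular singular point of Briot–Bouquet type with exponents $0$ and $-1$. For each $R\ge1$ there is therefore a unique analytic solution with $r=p=R$ at $\tau=0$, and it depends continuously on $R$. It describes a surface $S_R$ that is smooth on the back axis.

Take $R>1$ and follow the solution toward smaller $\sigma$ for as long as $x>0$. On this interval $D>0$, $\nu>0$ and $r>0$.

If $k\le0$ at some $\sigma<1$, Eq. (13) makes $k$ negative and decreasing from there up to $\sigma=1$. This is impossible, because $k$ vanishes at $\sigma=1$. Hence $k>0$, and so $q<1$. The same argument applied to Eq. (14) gives $\Gamma>0$. Together with Eq. (10), these facts yield

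$$
1<p<r,\qquad \Gamma>0,\qquad 0<\beta<\tfrac12,\qquad 1<D<2\qquad(\sigma<1). \tag{15}
$$

Since $d\ln r/d\ln\sigma=(1-D)/D$, we have $R\le r\le R/\sqrt\sigma$. The inequality $\Gamma>0$ then gives $x\ge\sigma(R-1)$. The solution can neither blow up nor reach $x=0$, so it exists and obeys Eq. (15) for all $0<\sigma<1$.

Next, Eq. (12) and $p^2-r\le px\le j$ give

$$
-r\le\frac{dj}{d\sigma}\le j .
$$

The first inequality bounds $j$ above by $R(R+1)$. The second bounds it below by $R(R-1)/3$. Both bounds on $dj/d\sigma$ are then integrable, locally uniformly in $R$. The limit

$$
e(R)=\lim_{\sigma\to0}j
$$

therefore exists and is continuous, with $e(1)=0$ and $e(R)\to\infty$ as $R\to\infty$.

Finally, Eq. (10) gives

$$
-\sigma\frac{dr}{d\sigma}=\frac{\tau j/p-\sigma k}{D}. \tag{16}
$$

The right side is bounded, so $r=O(\ln\sigma^{-1})$. For $R>1$ it also stays above a positive constant as $\sigma\to0$. Hence $r\to\infty$, $p\to1$, $D\to1$, and

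$$
\rho\,\frac{dr}{d\rho}\to-2e(R).
$$

The surface reaches toward the projectile in a logarithmic spike, as Penrose's surface does. Section IV F shows that a projectile with $E/M>e(R)$ closes this spike.

### D. The area of the surfaces

We cannot solve for $S_R$ explicitly. Instead, we use a function whose decrease along $S_R$ is always smaller than the area gained. Set $n=1+2j$ and $w=j/n$, and define

$$
\Psi=(1-\sigma^2)\,j+\tau^2w+\tau(1-\sigma y^2). \tag{17}
$$

It vanishes at $\sigma=1$. As $\sigma\to0$, it tends to $1+e+e/(1+2e)$, where $e=e(R)$.

Let $h=2\sigma k/\tau=2r\beta$ and $g=x-h=\Gamma/\tau$. By Eq. (15),

$$
0<h<x<y,\qquad k<y,\qquad x<j .
$$

We differentiate Eq. (17) using $\dot w=\dot j/n^2$ and Eqs. (10)–(12). The result is $\dot a+\dot\Psi=\sigma\tau\,\mathcal E$, with

$$
\mathcal E=\tau(1-\beta)\,p\,(1+g)+(1+\sigma)r-2D(1+w)+\frac{\tau\,[(1-\beta)p^2-r]}{n^2}. \tag{18}
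$$

We claim that $\mathcal E>0$. Substituting $D=1+\tau(x/p-\beta)$ and $1/\tau=1+h/2k$ gives

$$
\frac{\mathcal E}{\tau}=\frac{(x-w)h}{k}+Z+T,
$$

where

$$
Z=y+2x-2w-\frac{2x(1+w)}{p}+\frac{p^2-r}{n^2},\qquad
T=xg+\beta\Big(2+2w-p-pg-\frac{p^2}{n^2}\Big).
$$

We treat the three terms in turn.

For the first, $n^2(x-w)=nx(n-r)$ and $n-r=x-k+2xy$.

For the second, expanding with $j=x+xy$ and $y=x+k$ gives

$$
n^2Z=2xk-x^2+4xyk+4jxy^2+\frac{2x^2n(n-r)}{p}.
$$

Since $n-r>-k$ and $n<p(1+2y)$, the last term exceeds $-2x^2k-4x^2yk$. This in turn exceeds $-2xyk-4jxy^2$, so

$$
n^2Z>2xk-x^2+2xyk .
$$

For the third, the inequalities $p<n$, $2w>x/p$ and $\beta p<h/2$ give

$$
T>g\Big(x-\frac h2\Big)-\frac{hx^2}{2rp}.
$$

The first term on the right is positive and larger than $x^2-\frac32xh$. Because $1<n<2rp$, it follows that

$$
n^2T>x^2-\tfrac32xh-nhx^2 .
$$

We add the three contributions and use $x+2xy-xk>j$:

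$$
\frac{n^2k}{\tau x}\,\mathcal E>nh(j-k)+2k^2+2yk^2-\tfrac32hk
=\Big(hj-\tfrac52hk+2k^2\Big)+2\big(hj^2-hjk+yk^2\big).
$$

The first bracket exceeds $h^2-\frac52hk+2k^2$, and the second exceeds $h(j^2-jk+k^2)$. Both quadratic forms are positive definite, which proves the claim.

Integrating $\dot a+\dot\Psi>0$ from front to back, we obtain

$$
\frac{\operatorname{Area}(S_R)}{4\pi}>1+2e-\frac{2e^2}{1+2e},\qquad e=e(R). \tag{19}
$$

### E. Enclosing surfaces are larger

Let $X=\rho^2/4=r^2\sigma\tau$. By Eq. (7), a graph $X(v)$ in $\Sigma$ has

$$
\dot a=\sqrt{\dot X^2+Q},\qquad Q=\frac{2Xv^3}{4X+v^2}.
$$

Its outward mean curvature has the sign of the first variation

$$
\frac{\partial_XQ}{2\sqrt{\dot X^2+Q}}-\frac{d}{d\ln v}\,\frac{\dot X}{\sqrt{\dot X^2+Q}} .
$$

Since $\partial_XQ>0$, the mean curvature is positive whenever $\dot X/\sqrt Q$ decreases along the surface.

On $S_R$ we have $\dot X=r^2\sigma(\tau/p-q)$, and hence

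$$
\frac{\dot X}{\sqrt Q}=\frac12\big(\kappa^{-1/2}-\kappa^{1/2}\big),\qquad \kappa=\frac{\sigma p^2}{r\tau}.
$$

Equations (9), (10) and (15) give

$$
\frac{\dot\kappa}{\kappa}=D\Big(2+\frac\sigma\tau-2\beta\Big)-1+\frac{2\nu x}{p}>0 .
$$

Thus $\dot X/\sqrt Q$ does decrease. The rescaling $r\to\lambda r$ at fixed $\sigma$ only multiplies it by $\sqrt\lambda$, so every rescaled copy of $S_R$ has positive mean curvature as well. These copies foliate $\Sigma$ away from the front axis. Their outward unit normal is therefore a vector field with nonnegative divergence.

Fix a small $\sigma_0>0$. Let $S_R(\sigma_0)$ be the part of $S_R$ with $\sigma\ge\sigma_0$. Let $\Omega_0$ be the region that it bounds together with the cone $\sigma=\sigma_0$. By Eq. (7), the conical wall has area

$$
W=O\big(\sigma_0\ln^2\sigma_0\big).
$$

Suppose that $S_R(\sigma_0)$ lies in the black hole, and let $\Omega$ be the union of $\Omega_0$ with the black hole region of $\Sigma$. The boundary of $\Omega$ consists of parts of the event horizon and of the wall.

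We apply the divergence theorem to the unit field on $\Omega\setminus\Omega_0$. The front axis and the origin can be cut out by surfaces of arbitrarily small area, so they do not contribute. The area of $\partial\Omega$ is then at least the flux through $\partial\Omega_0$, which is at least $\operatorname{Area}S_R(\sigma_0)-W$. Assumption 2 now gives

$$
A_f\ge\operatorname{Area}S_R(\sigma_0)-2W. \tag{20}
$$

### F. Closing the spike

It remains to show that $S_R(\sigma_0)$ lies in the black hole when $0<e(R)<E/M$ and both $\sigma_0$ and $\varepsilon$ are small. We do so by completing it to a closed outer trapped surface.

First we move the spike onto the front. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ below $1/2$ and to $0$ above $1$. The hypersurface

$$
u=\chi(\sigma/\sigma_0)\,U(r,\sigma)
$$

lies between $\Sigma$ and $\mathcal N$. It coincides with $\Sigma$ for $\sigma\ge\sigma_0$ and with $\mathcal N$ for $\sigma\le\sigma_0/2$. We continue $S_R(\sigma_0)$ toward $\sigma=0$ within this hypersurface, keeping $\Theta=0$.

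Equations (9) still hold. By Eq. (6), the relation $\dot r/r+D=1$ changes only by $O(\sigma/r)$ while $p$ stays bounded, uniformly in $\sigma_0$. Equations (12) and (16) then acquire errors $O(\sigma)$.

As long as $|j-e(R)|<e(R)/2$, it follows that $r$ increases toward the axis, that $r=O(\ln\sigma^{-1})$, and that $dj/d\sigma=O(r)$. The total change of $j$ on $(0,\sigma_0]$ is thus $O(\sigma_0\ln\sigma_0^{-1})$, so this condition persists for small $\sigma_0$. The continued surface therefore reaches the axis along $\mathcal N$, with

$$
b\,\frac{dr}{db}\to-2e',\qquad e'<\frac EM .
$$

Now we cap it inside the pulse. For any surface on $\mathcal N$, let $\alpha$ be the restriction of $f\,dv-dr$, and normalize $L\cdot\ell=-1$. The Killing field decomposes as

$$
\partial_v=L+\tfrac12\big(f+|\alpha|^2\big)\,\ell-\alpha^\sharp .
$$

Its divergence along the surface vanishes. Hence

$$
\Theta=\operatorname{div}\alpha-\tfrac12\big(f+|\alpha|^2\big)\,\Theta_\ell, \tag{21}
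$$

where $\Theta_\ell$ is the expansion of $\mathcal N$.

Near the axis the tidal field acting on the rays is $O(b^2/r^5)$. The shear of $\mathcal N$ is therefore $O(b^2)$, and $\Theta_\ell=O(b^4)$. Also $v=O(b^2)$, and the induced metric is $db^2+b^2d\varphi^2$ up to relative corrections $O(b^2)$.

For $b\le\varepsilon$, we replace the spike by the paraboloid

$$
r=r|_{b=\varepsilon}+\frac m2\Big(1-\frac{b^2}{\varepsilon^2}\Big),\qquad m=-b\frac{dr}{db}\Big|_{b=\varepsilon}.
$$

It joins the rest of the surface with a continuous tangent plane, and $m\to2e'$ as $\varepsilon\to0$. Equation (21) gives $\Theta=2m/\varepsilon^2+O(1)$ on the cap. In our units, $8\pi\mu=[4E/M+o(1)]/\varepsilon^2$. By Eq. (2),

$$
\Theta_{\rm after}=\frac{4\,(e'-E/M)+o(1)}{\varepsilon^2}<0
$$

for small $\varepsilon$. Everywhere else the expansion vanishes. The closed surface is outer trapped, and Assumption 1 places it in the black hole.

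### G. The bound

Let $R_*$ be the smallest solution of $e(R)=E/M$. With $M$ restored, Eq. (19) states that

$$
\operatorname{Area}(S_{R_*})>16\pi\Big(M^2+2ME-\frac{2M^2E^2}{M^2+2ME}\Big)=16\pi\,(s-2P^2).
$$

The inequality is strict, so it also holds for $S_{R_*}(\sigma_1)$ with some $\sigma_1>0$. By continuity, it holds for $S_R(\sigma_1)$ with some $R$ slightly below $R_*$. This $R$ has $0<e(R)<E/M$.

Choose $\sigma_0\le\sigma_1$ so small that Sec. IV F applies and $2W$ is less than the excess area. Equation (20) then gives our result.

**Theorem.** *Let $M>0$ and $E>0$. Under Assumptions 1–3, every sufficiently thin projectile produces a black hole with $A_f>16\pi(s-2P^2)$. Consequently,*

$$
M_f^2>s-2P^2,\qquad \eta<1-\sqrt{1-\frac{2P^2}{s}} . \tag{22}
$$

Equation (22) is Eq. (5) with $P/\sqrt s$ replaced by its square. Since $0<P/\sqrt s<1/2$, it is strictly stronger at every energy.

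## V. Limiting Cases

### A. Light projectiles

For $E\ll M$, the area theorem allows $E_{\rm GW}\approx E$. Equation (22) gives instead

$$
E_{\rm GW}<\frac{E^2}{M}\,\big[1+O(E/M)\big].
$$

At all energies, the area bound also implies

$$
A_f-16\pi M^2>32\pi ME-32\pi E^2 .
$$

The first term on the right is the first law of black hole mechanics for complete absorption. The second is an explicit bound on the nonlinear shortfall.

Cardoso and Lemos [9] found $E_{\rm GW}\approx0.26\,E^2/M$ in linear perturbation theory. Our bound has the same dependence on $E$ and $M$ and exceeds their value by a factor of about four.

### B. Comparable energies

When $E\sim M$, neither perturbation theory nor Penrose's construction applies. For $E=M$ we have $P/\sqrt s=1/3$, and

$$
\eta<1-\frac{\sqrt7}{3}\approx11.8\%.
$$

The table compares the two bounds at several energies.

| $E/M$ | Area theorem, Eq. (5) | Eq. (22) |
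|---|---|---|
| $0.1$ | 8.7% | 0.70% |
| $1$ | 42.3% | 11.8% |
| $10$ | 78.2% | 26.1% |
| $\infty$ | 100% | 29.3% |

### C. Very energetic projectiles

As $E/M\to\infty$, the target also becomes lightlike in the center-of-mass frame, and $P^2/s\to1/4$. The bound increases monotonically to Penrose's value. Hence

$$
\eta<1-\frac1{\sqrt2}\approx29.3\%
$$

for every $E/M$. Penrose's number remains an upper bound when one of the two bodies has a finite rest mass, however large.

## VI. Discussion

The area theorem asks only that a collision produce a nonnegative amount of area. For a lightlike projectile, we have found the stronger requirement

$$
A_f-16\pi M^2>16\pi ME\Big(1+\frac{M^2}{s}\Big).
$$

In thermodynamic language, this is a lower bound on entropy production. It is always more than half of the amount that would be produced if nothing were radiated.

The result also limits the recoil. Let the final black hole move with speed $V$ in the center-of-mass frame. The radiation carries at least as much energy as momentum, so $M_f^2(1+V)/(1-V)\le s$. Equation (22) then gives

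$$
V<\frac{P^2}{s-P^2}<\frac13 .
$$

Reference [3] recalls Misner's observation that a hierarchy of mergers can radiate almost all of the initial energy. Feeding one black hole in small portions has the opposite effect. Send in $K$ projectiles, each with energy $E/K$ in the current rest frame, and let the black hole settle down between impacts. Each step takes a mass $M'$ to a mass whose square exceeds $(M'+E/K)^2-3E^2/K^2$. The final mass therefore exceeds

$$
M+E-\frac{3E^2}{KM}.
$$

The loss tends to zero as $K\to\infty$, whereas the area theorem alone would not guarantee any growth.

We do not expect Eq. (22) to be saturated. For two ultrarelativistic black holes, perturbative estimates and simulations give efficiencies between about 13% and 16% [15,16]. The horizon keeps growing after the front has passed, and our argument uses only the geometry ahead of it.

Finally, the proof relies on the target being undisturbed until the front arrives, which is special to lightlike projectiles. A slower body distorts the target in advance, and a new idea seems necessary for it. A spinning target looks more accessible, because the Kerr metric also has Kerr–Schild form and contains an analogue of $\Sigma$. Whether Eq. (22) holds in that case is left open.
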